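\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{url}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\Occ}{Occ}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\sloppy

\title[The Maximum Number of Distinct Abelian Squares]{The Maximum Number of Distinct Abelian Squares in a Word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A word is an abelian square if its second half is a rearrangement of its first half. The largest number of distinct abelian squares in a word of length $n$ was known to be of order $n^2$. We prove that it equals $\frac{5}{32}n^2-\Theta(n^{3/2})$. We also prove that, for all sufficiently large $n$, every word attaining the maximum is binary. This establishes, for all but finitely many lengths, the conjecture of Fici and Mignosi that two letters suffice to attain the maximum. Both results come from a stability theorem: over any alphabet, a word with nearly the largest possible number of occurrences of nontrivial abelian squares is a small perturbation of $aabbaabb\cdots$. Finally, we show that $5/32$ is the supremum of the asymptotic richness constants of uniformly abelian-square-rich words, and that no infinite word attains it.
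\end{abstract}

\maketitle

\section{Introduction}

How many different repetitions can a word of a given length contain? For squares, that is, factors of the form $uu$, Fraenkel and Simpson \cite{FS98} proved that a word of length $n$ contains at most $2n$ distinct ones, and conjectured the asymptotically sharp bound $n$. After a long series of improvements, their conjecture was proved by Brlek and Li \cite{BL25}.

This paper treats the same question for \emph{abelian squares}, the words $uu'$ in which $u'$ is a permutation of $u$. Their study goes back to a problem of Erd\H{o}s \cite{Er61}, and Ker\"anen \cite{Ke92} showed that they can be avoided over four letters. We refer to \cite{FP23,Si18} for surveys, and to \cite{FMMS26} for recent work on binary words with few abelian squares.

Let $M(n)$ be the largest number of distinct abelian squares in a word of length $n$, over any alphabet. Fici and, independently, Kociumaka, Radoszewski, Rytter and Wale\'n observed that $M(n)=\Theta(n^2)$; see \cite{KRRW16}. The example $a^kba^kba^{2k}$ given there has about $\frac{3}{64}n^2$ distinct abelian squares, and counting the factors of even length gives $M(n)\leq n^2/4$. We know of no earlier improvement of the constant $1/4$. The maximum over binary words has been computed for small $n$ \cite{OEIS,Si18}.

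Fici and Mignosi \cite{FM15}, and then Fici, Mignosi and Shallit \cite{FMS17}, studied \emph{uniformly abelian-square-rich} words, the infinite words whose factors all have quadratically many distinct abelian squares. They showed that the Thue-Morse word and the Sturmian words of bounded exponent are of this kind. Both papers conjecture that $M(n)$ is always attained by a binary word. The difficulty is that identifying two letters preserves abelian squares but may make different factors equal. A proof of the conjecture is claimed in the note \cite{Tr19}. Its induction step, however, treats only words obtained by repeating the last letter and does not count the abelian squares so created, so it does not establish the statement.

We prove (Theorem \ref{thm:main}) that
\[
M(n)=\frac{5}{32}\,n^2-\Theta(n^{3/2}).
\]
We then prove the conjecture of Fici and Mignosi for all sufficiently large $n$, in a stronger form: \emph{every} word attaining $M(n)$ is binary (Theorem \ref{thm:binary}). The proof uses compactness, and we do not obtain an explicit threshold for $n$. We also determine how rich a uniformly abelian-square-rich word can be (Theorem \ref{thm:infinite}).

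The constant comes from the periodic word $(aabb)^\omega$, in which five eighths of the occurrences of factors of even length are abelian squares. This word has few distinct factors, but $O(\sqrt n)$ small changes make all the long factors of its prefix of length $n$ different. Most of the paper is devoted to the converse (Theorem \ref{thm:stab}): if powers of a single letter are disregarded, then only perturbations of $(aabb)^\omega$ can approach the proportion $5/8$.

As in \cite{KRRW16}, we view abelian squares as three-term arithmetic progressions among the Parikh vectors of the prefixes. We group these progressions according to the runs in which their terms lie, and apply inside the runs a version of the ordering argument that bounds the number of progressions in a set of integers (see Green and Sisask \cite{GS08}). To reduce to constant letter frequencies we differentiate a limit shape, a step similar in purpose to the regularity lemma for words of \cite{APP13}. The passage from approximate to exact structure follows the usual stability method of extremal combinatorics.

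\section{Notation and Background}

Alphabets are arbitrary, and no implied constant depends on their size. We write $t_+=\max(t,0)$, and $\Fact(w)$ for the set of factors of $w$. A \emph{run} is a maximal block of equal letters. The \emph{Parikh vector} of a word lists the number of occurrences of each letter. An \emph{abelian square} is a nonempty word $uu'$ such that $u$ and $u'$ have the same Parikh vector. It is \emph{trivial} if it is a power of a letter.

Let $w=w_1\cdots w_n$. The \emph{positions} of $w$ are the integers $0,1,\ldots,n$, and $P_x=P_x(w)$ is the Parikh vector of $w_1\cdots w_x$. A \emph{progression} is an ordered triple $(x,y,z)$ of positions with $x+z=2y$. Its \emph{ends} are $x$ and $z$, and its \emph{middle} is $y$. There are $n^2/2+O(n)$ progressions. A progression is \emph{good} if
\[
P_x+P_z=2P_y .
\]
Thus the increasing good progressions correspond to the occurrences $w_{x+1}\cdots w_z$ of abelian squares. A good progression is \emph{nontrivial} if at least two different letters occur between its ends.

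We let $\AS(w)$ be the number of distinct abelian squares in $w$, so that $M(n)=\max_{|w|=n}\AS(w)$. We let $\Occ(w)$ be the number of occurrences of abelian squares in $w$, and $\Occ^*(w)$ the number of occurrences of nontrivial ones. A letter that occurs $m$ times gives at most $m/2$ distinct trivial abelian squares. Hence
\begin{equation}\label{eq:triv}
\AS(w)\leq \Occ^*(w)+n/2 .
\end{equation}

We shall take limits along sequences of words whose lengths $n$ tend to infinity. Sets $X_n\subseteq\{0,\ldots,n\}^d$ have \emph{density} $f\colon[0,1]^d\to[0,1]$ if the measures $n^{-d}\sum_{x\in X_n}\delta_{x/n}$ converge weakly to $f(x)\,dx$. By weak compactness and a diagonal argument, any countably many sequences of sets have densities along a common subsequence. The density of a Cartesian product is the product of the densities. We use three standard facts from analysis \cite{EG92}: the Lebesgue differentiation theorem, the almost everywhere differentiability of a Lipschitz function, and the vanishing of its gradient at almost every point of its zero set.

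\section{Perturbations of a Periodic Word}

A \emph{model} is a factor of $(aabb)^\omega$, where $a$ and $b$ are any two different letters.

For a word over $\{a,b\}$, let $h(x)$ be the number of $a$'s minus the number of $b$'s in the prefix of length $x$. A progression is good exactly when
\[
\Delta=h(x)+h(z)-2h(y)
\]
is zero. Put $s(t)=\sin(\pi t/2)$, which takes the values $0,1,0,-1$ periodically on the integers. In a model we have $h(x)=\tau+s(x-\phi)$ for some integers $\tau$ and $\phi$. We call the positions $x\equiv\phi\pmod 2$ \emph{centers}; they lie between two equal letters of the periodic word. The following table gives the values of $\Delta$ in a model for $d\equiv0,1,2,3\pmod 4$, each list being determined up to sign.
\[
\begin{array}{l|c|c}
 & (x,\,x+d,\,x+2d) & (x-d,\,x,\,x+d)\\ \hline
x\text{ a center} & 0,\ 2,\ 0,\ -2 & 0,\ 0,\ 0,\ 0\\
x\text{ not a center} & 0,\ 0,\ 4,\ 0 & 0,\ 2,\ 4,\ 2
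\end{array}
\]
By the last column, a model $v$ of length $n$ satisfies
\begin{equation}\label{eq:model}
\Occ(v)=\frac12\Big(1+\frac14\Big)\frac{n^2}{4}+O(n)=\frac5{32}n^2+O(n).
\end{equation}

\begin{definition}
Let $w$ be a word, $v$ a model of the same length, and $C$ an integer vector whose coordinates sum to zero. A position $x$ is a \emph{defect} of $w$ (relative to $v$ and $C$) if $P_x(w)-P_x(v)\neq C$. We say that $w$ \emph{has $\kappa$ defects} if this is so for some choice of $v$ and $C$.
\end{definition}

Each defect destroys a linear number of abelian squares, as the next lemma shows.

\begin{lemma}\label{lem:defect}
Let $w$ have length $n$ and $\kappa$ defects, relative to $v$ and $C$.
\begin{enumerate}
\item In $v$, each position is an end of at least $n/4-O(1)$ occurrences of abelian squares. In $w$, each defect is an end of at most $n/8+O(\kappa)$ such occurrences.
\item We have $\Occ(v)-\kappa n\leq\Occ(w)\leq\Occ(v)-\kappa n/8+O(\kappa^2)$.
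\end{enumerate}
\end{lemma}

\begin{proof}
We count progressions up to reversal and ignore the constant ones. A position lies in at most $n$ of them, and two positions lie together in at most three. A progression without defects is good for $w$ if and only if it is good for $v$. This gives the lower bound in (2).

In the first column of the table, $d$ ranges over an interval of $n/2+O(1)$ integers, and each list contains $0$ at least twice. This gives the first half of (1).

Let $x$ be a defect and put $E=P_x(w)-P_x(v)-C$. Suppose that a progression whose only defect is $x$ is good for $w$. Then $E$ is supported on the two letters of $v$, so that $E=(e,-e)$ for an integer $e\neq0$. The value of $\Delta$ in $v$ must be $-2e$ if $x$ is an end, and $4e$ if $x$ is the middle. A nonzero value appears at most once in each list of the first column, which gives the second half of (1). In each list of the last column, $4e$ appears at most once and $0$ at least once. Hence, on passing from $v$ to $w$, the number of good progressions whose only defect is $x$ drops by at least $n/8-O(\kappa)$. Only $O(\kappa^2)$ progressions contain more than one defect, so (2) follows.
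\end{proof}

\begin{proposition}\label{prop:lower}
The prefix $w$ of length $n$ of the binary word $\prod_{j\geq1}\big((aabb)^j\,abab\big)$ satisfies $\AS(w)\geq\frac5{32}n^2-O(n^{3/2})$.
\end{proposition}

\begin{proof}
Relative to the prefix of $(aabb)^\omega$ and $C=0$, the only defects are the midpoints of the displayed blocks $abab$. There are $O(\sqrt n)$ of them, so $\Occ(w)\geq\frac5{32}n^2-O(n^{3/2})$ by Lemma \ref{lem:defect}.

The factor $abab$ occurs only where it is displayed, and the distances between its consecutive occurrences are all different. A factor that contains $abab$ twice therefore occurs only once. This applies to all factors of $w$ longer than a constant times $\sqrt n$, and the shorter factors have $O(n^{3/2})$ occurrences in total.
\end{proof}

\section{Counting Abelian Squares by Runs}

Consider a word over $\{a,b\}$. Group its positions according to the number of $b$'s that precede them. The classes are intervals of integers, which we call \emph{rows}. A row of size $i\geq2$ corresponds to a run $a^{i-1}$.

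A \emph{cell} is a triple $(I,J,K)$ of rows such that $I\times J\times K$ contains a good progression. The numbers of $b$'s preceding the three rows are then in arithmetic progression. Consequently \emph{any two coordinates of a cell determine the third}, and either $I=J=K$, or $I<J<K$, or $I>J>K$.

The sizes of $I,J,K$ will always be written $i,j,k$, and the same convention applies to the lengths of real intervals. Given $i$ and $k$, put $\sigma=(i+k)/2$, $e=|i-k|/2$, and
\[
\Omega(t)=(\sigma-|t|)_+-(e-|t|)_+ .
\]
This is the length of the intersection of two intervals of lengths $i$ and $k$ whose midpoints are at distance $|t|$. It is a nonincreasing function of $|t|$, and
\begin{equation}\label{eq:omega}
\Omega(t)\leq\tfrac12(i-|t|)_++\tfrac12(k-|t|)_+ .
\end{equation}
If $c$ is the sum of the midpoints of the rows $I$ and $K$, then the number of progressions in $I\times J\times K$ is
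\begin{equation}\label{eq:N}
N(I,J,K)=\sum_{y\in J}\Omega(2y-c).
\end{equation}

We give two estimates for this number. The first is exact on the cells of $(aabb)^\omega$ away from its beginning. Define
\[
\Gamma(i,j)=\#\big\{(\alpha,\alpha') : 1\leq\alpha\leq i,\ 1\leq\alpha'\leq j,\ \alpha>2\lfloor\alpha'/2\rfloor\big\}.
\]

\begin{lemma}\label{lem:disc}
For all $\xi,\xi'\in\{0,1\}$,
\[
N(I,J,K)\leq\frac{\Gamma(i,j)+\Gamma(k,j)}2-\frac{\xi}{4}\one_{i=1}(k-1)-\frac{\xi'}{4}\one_{k=1}(i-1).
\]
\end{lemma}

\begin{proof}
In increasing order, the numbers $|2y-c|$ with $y\in\mathbb Z$ are $\theta,2-\theta,2+\theta,4-\theta,\ldots$ for some $\theta\in[0,1]$. The function $f(t)=(i-t)_+$ is convex and nonincreasing. Hence
\[
f(2q+\theta)+f(2q+2-\theta)\leq f(2q)+f(2q+2),\qquad f(2q+\theta)\leq f(2q).
\]
It follows that $\sum_{y\in J}f(|2y-c|)$ is at most the sum of the first $j$ terms of $f(0),f(2),f(2),f(4),f(4),\ldots$, which is $\Gamma(i,j)$. By \eqref{eq:omega} and \eqref{eq:N}, this proves the lemma whenever the two subtracted terms vanish.

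By symmetry, it remains to treat the case $i=1$, $k\geq2$, $\xi=1$. Here $N\leq\min(j,\lceil k/2\rceil)$ and $\Gamma(1,j)=1$. If $j=1$ or $k=2$, then $N\leq1$, while $\Gamma(k,j)\geq k$ shows that the right side is at least $(k+3)/4$. Otherwise $k\geq3$ and $\Gamma(k,j)\geq2k-2$, so the right side is at least $(3k-1)/4\geq(k+1)/2$.
\end{proof}

The second estimate is meant for long runs. For real intervals $I,J,K$, put
\[
A(I,J,K)=\int_J|I\cap(2y-K)|\,dy .
\]
To \emph{thicken} a row $I$ is to replace it by the real interval $\tilde I=I+[-\frac12,\frac12]$.

\begin{lemma}\label{lem:thick}
We have $N(I,J,K)\leq A(\tilde I,\tilde J,\tilde K)+\frac12$.
\end{lemma}

\begin{proof}
We obtain $A(\tilde I,\tilde J,\tilde K)$ from \eqref{eq:N} by replacing each value $\Omega(t)$ with the mean of $\Omega$ on $[t-1,t+1]$. Write
\[
\Omega(t)=\max(|t|,\sigma)-\tfrac12|t-e|-\tfrac12|t+e| .
\]
The first term is convex, so averaging does not decrease it. Averaging increases $|t-e|$ by $\frac12(1-|t-e|)_+^2$. Since the values of $t$ are spaced by $2$, these increases sum to at most $\frac12$. The same holds for $|t+e|$.
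\end{proof}

The continuous counterpart of $\Gamma$ is
\[
g(i,j)=\int_0^j(i-t)_+\,dt=\int_0^i\min(t,j)\,dt,
\]
the area of the part of $[0,i]\times[0,j]$ below the diagonal. Note that $g(i,j)+g(j,i)=ij$. For the rest of this section, $\eta,\gamma,\beta$ are real numbers with
\begin{equation}\label{eq:param}
0\leq\eta\leq\tfrac14,\qquad \eta^2\leq\gamma-2\gamma^2,\qquad\beta=\tfrac12-\eta .
\end{equation}

\begin{lemma}\label{lem:cont}
For all real $i,j,k\geq0$ we have $\int_0^j\Omega(t)\,dt\leq\Phi+\Phi'$, for each of the four choices
\[
\Phi\in\big\{\tfrac12g(i,j),\ \beta ij+\gamma ik\big\},\qquad
\Phi'\in\big\{\tfrac12g(k,j),\ \beta kj+\gamma ik\big\}.
\]
\end{lemma}

\begin{proof}
If the first option is chosen twice, integrate \eqref{eq:omega}.

If the second option is chosen twice, put $\theta=\beta(i+k)$. Then
\[
\int_0^j\Omega\leq\theta j+\int_0^\infty(\Omega-\theta)_+=\theta j+\tfrac12(i-\theta)_+(k-\theta)_+ ,
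\]
and $(i-\theta)(k-\theta)=ik-\beta(1-\beta)(i+k)^2\leq4\eta^2ik\leq4\gamma ik$.

By symmetry, it remains to prove $\int_0^j\Omega\leq\beta ij+\gamma ik+\frac12g(k,j)$. Suppose first that $e\leq j\leq\sigma$. Then $\int_0^j\Omega=\sigma j-j^2/2-e^2/2$, and $g(k,j)\geq kj-j^2/2$. Therefore
\[
\int_0^j\Omega-\beta ij-\frac{g(k,j)}2\leq\eta ij-\frac{j^2}4-\frac{(i-k)^2}8\leq\eta^2i^2-\frac{(i-k)^2}8 .
\]
This is at most $\gamma ik$, because
\[
\gamma ik+\frac{(i-k)^2}8=\frac{(k-i+4\gamma i)^2}8+(\gamma-2\gamma^2)i^2 .
\]
For $j\geq\sigma$, the left side of the required inequality is constant in $j$ and the right side is nondecreasing. For $0\leq j\leq e$, the left side is linear in $j$, the right side is concave, and the inequality holds at both endpoints.
\end{proof}

We now sum these bounds over many cells. The main point is that two intervals $I<J$ can be used once with $J$ in the middle and once with $I$ in the middle, and that the corresponding values of $g$ add up to $ij$. Some care is needed because a single run may occupy a positive proportion of the word.

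\begin{proposition}\label{prop:int}
Let $\mathcal I$ be a finite family of intervals in $[0,1]$ with disjoint interiors. Let $1-u$ be the sum of their lengths, and $U$ the sum of the squares of their lengths. Let $\mathcal C$ be a set of triples $I<J<K$ from $\mathcal I$, any two of which agree in at most one coordinate. Then $S=\sum_{\mathcal C}A(I,J,K)$ satisfies
\[
4S\leq\min\Big(\frac{28}{45},\ \frac{11}{18}+2U\Big)-\frac u2 .
\]
\end{proposition}

\begin{proof}
Discard the triples with $A=0$. Complete $\mathcal I$ to a partition of $[0,1]$ by \emph{auxiliary} intervals of length at most $\delta$. Until we let $\delta\to0$, the number $U$ and all sums over intervals refer to this partition. Write $I=[I^-,I^+]$. For $I<J$ put
\[
r=r(I,J)=\big|J\cap[0,(1+I^+)/2]\big|,\qquad l=l(I,J)=\big|I\cap[J^-/2,1]\big| .
\]
For fixed $I$ the numbers $r$ sum to $(1-I^+)/2$, and for fixed $J$ the numbers $l$ sum to $J^-/2$. Thus
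\begin{equation}\label{eq:sums}
\sum_{I<J}ir=\sum_{I<J}jl=\frac12\sum_{I<J}ij=\frac{1-U}4 .
\end{equation}
The error terms will be expressed through $\zeta=\sum_I\zeta_I$, where
\[
\zeta_I=\int_{I\cap[0,(1+I^+)/4]}(I^+-x)\,dx+\int_{I\cap[(2+I^-)/4,1]}(x-I^-)\,dx\ \leq\ i^2 .
\]
The reflection $x\mapsto1-x$ exchanges the roles of these two integrals, and those of $r$ and $l$.

\smallskip
\emph{Step 1: charging the triples to pairs.}
In the integral defining $A(I,J,K)$, only $y\in[K^-/2,(1+I^+)/2]$ contributes. Since $\Omega$ is nonincreasing in $|t|$, we get $A(I,J,K)\leq\int_0^{j_0}\Omega$ with $j_0=\min(r(I,J),l(J,K))$. By Lemma \ref{lem:cont}, $A(I,J,K)$ is at most the sum of the following two amounts:
\begin{itemize}
\item $\frac12g(i,r(I,J))$ if $l(I,J)>0$, and $\beta i\,r(I,J)+\gamma ik$ otherwise;
\item $\frac12g(k,l(J,K))$ if $r(J,K)>0$, and $\beta k\,l(J,K)+\gamma ik$ otherwise.
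\end{itemize}
If $l(I,J)=0$, then $J^-\geq2I^+$, and so $K^+\geq2J^--I^+\geq3I^+$. The pairs $(I,K)$ are distinct, so the sum of $ik$ over these triples is at most $\sum_KkK^+/3=(1+U)/6$. By reflection, all the terms $\gamma ik$ together contribute at most $\gamma(1+U)/3$.

Charge the rest of the first amount to the pair $(I,J)$, and the rest of the second to $(J,K)$. Each pair is charged at most once in each way. For a pair $I<J$ define
\[
\omega=\tfrac12lr+\beta(i-l)r+\beta(j-r)l=\beta(ir+jl)-\big(\tfrac12-2\eta\big)lr .
\]
If $lr=0$, the pair receives at most $\omega$. If $lr>0$, it receives at most
\begin{align*}
\frac{g(i,r)+g(j,l)}2&=\frac{lr}2+\frac12\int_l^i\min(t,r)\,dt+\frac12\int_r^j\min(t,l)\,dt\\
&\leq\omega+\eta\int_l^i\min(t,r)\,dt+\eta\int_r^j\min(t,l)\,dt .
\end{align*}

\smallskip
\emph{Step 2: the last two terms sum to at most $3\eta\zeta$.}
Fix $I$ and $x\in I$, and put $t=I^+-x$. An interval $J$ with $lr>0$ and $t>l$ satisfies $2x<J^-<2I^+$ and $J^-<(1+I^+)/2$. In particular, such a $J$ can exist only if $x<(1+I^+)/4$. All these intervals except the last lie in $[2x,2I^+]$, which has length $2t$. So the sum of $\min(t,r)$ over them is at most $3t$. Integrate over $x$, sum over $I$, and treat the other term by reflection.

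\smallskip
\emph{Step 3: the sum of the numbers $\omega$.}
By \eqref{eq:sums} we have $\sum lr=\sum(i-l)(j-r)$. The latter sum is the area of the set of $(x,y)\in[0,1]^2$ such that
\[
x<J^-/2\quad\text{and}\quad y>(1+I^+)/2,\qquad\text{where }x\in I,\ y\in J .
\]
Compare this set with the quadrilateral $\{x<y/2,\ y>(1+x)/2\}$, whose area is $1/6$. A point of the quadrilateral with $y\leq(1+I^+)/2$ has $x<(1+I^+)/4$, and for given $x$ its coordinate $y$ lies in an interval of length $(I^+-x)/2$. The points with $x\geq J^-/2$ are treated by reflection. Hence $\sum lr\geq\frac16-\frac\zeta2$, and
\[
\sum_{I<J}\omega\leq\beta\,\frac{1-U}2-\Big(\frac12-2\eta\Big)\Big(\frac16-\frac\zeta2\Big).
\]
Pairs with an auxiliary member receive no charge, so they may be removed from this sum. Since $lr\leq(ir+jl)/2$, we have $\omega\geq(ir+jl)/4$. The removed pairs therefore account for at least
\[
\frac14\sum_{I\text{ auxiliary}}i\Big(\frac{1-I^+}2+\frac{I^-}2\Big)\geq\frac{u(1-\delta)}8 .
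\]
The auxiliary intervals contribute at most $\delta$ to each of $U$ and $\zeta$. Collecting terms and letting $\delta\to0$, we obtain
\begin{equation}\label{eq:master}
4S+\frac u2\leq\frac23-\frac{2\eta}3+\frac{4\gamma}3-\Big(1-2\eta-\frac{4\gamma}3\Big)U+(1+8\eta)\zeta ,
\end{equation}
where $U$ and $\zeta$ are now sums over $\mathcal I$.

\smallskip
\emph{Step 4: choice of the parameters.}
The three choices below satisfy \eqref{eq:param}. For $(\eta,\gamma)=(\frac16,\frac1{24})$, the right side of \eqref{eq:master} is at most $\frac{11}{18}+2U$, since $\zeta\leq U$.

If $\zeta\leq U/2$, take $(\eta,\gamma)=(\frac2{25},\frac1{150})$. The right side of \eqref{eq:master} is then at most $\frac{28}{45}-\frac U{90}$.

Otherwise $\zeta_I>i^2/2$ for some $I$. Let $i_1$ and $i_2$ be the lengths of the two domains of integration in $\zeta_I$. Then
\[
i^2-\zeta_I=\tfrac12(i-i_1)^2+\tfrac12(i-i_2)^2,
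\]
so $i_1$ and $i_2$ are both positive. The two domains are thus separated in $I$ by a gap of length $(1-i)/4$, whence $2i-i_1-i_2=(1+3i)/4$. It follows that
\[
i^2/2>i^2-\zeta_I\geq(1+3i)^2/64 .
\]
This forces $i>1/3$, and so $U-\zeta\geq1/16$. With $\eta=\gamma=0$, the right side of \eqref{eq:master} is at most $\frac23-\frac1{16}<\frac{28}{45}$.
\end{proof}

\section{Words with Many Abelian Squares}

In this section we prove the stability theorem.

\begin{theorem}\label{thm:stab}
For every $\epsilon>0$ there is $\delta>0$ such that every word $w$ of length $n\geq1/\delta$ with $\Occ^*(w)\geq(\frac5{32}-\delta)n^2$ has at most $\epsilon n$ defects.
\end{theorem}

Throughout the section, $w$ runs through a sequence of words whose lengths $n$ tend to infinity and which satisfy
\begin{equation}\label{eq:hyp}
\Occ^*(w)\geq\Big(\frac5{32}-o(1)\Big)n^2 .
\end{equation}
It suffices to show that $w$ has $o(n)$ defects along some subsequence. We therefore pass to subsequences freely.

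Split the letters of $w$ into two classes, each of which is a single letter or has at most $2n/3$ occurrences. This is possible: if some letter has at least $n/3$ occurrences, take it alone, and otherwise add letters to a class until it has at least $n/3$ occurrences. Replacing the two classes by $a$ and $b$ gives a binary word $\bar w$. Every progression that is good for $w$ is good for $\bar w$. Rows and cells will refer to $\bar w$.

By the Arzel\`a-Ascoli theorem, we may assume that the number of $b$'s among the first $\lfloor xn\rfloor$ letters of $\bar w$, divided by $n$, converges uniformly on $[0,1]$ to a nondecreasing $1$-Lipschitz function $F(x)$. We may also assume that the pairs of ends of the nontrivial good progressions of $w$ have a density, which we write as $\psi/2$. The two ends have the same parity, so $0\leq\psi\leq1$. By \eqref{eq:hyp},
\[
\iint\psi(x,z)\,dx\,dz\geq\frac58 .
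\]
When $x$ and $z$ are real variables, $y$ stands for $(x+z)/2$.

\subsection{The letter frequencies}

We first show that one value of $F'$ prevails.

\begin{lemma}\label{lem:class}
There is a number $p$ such that $V=\{x:F'(x)=p\}$ has measure $1-u$ with $u\leq1/4$. Moreover, the set $W=\{(x,z):x,y,z\in V\}$ satisfies $\iint_W\psi\geq\frac58-u^2$.
\end{lemma}

\begin{proof}
By uniform convergence, $\psi$ vanishes almost everywhere outside the zero set of the Lipschitz function $F(x)+F(z)-2F(y)$. At almost every point of this set the gradient is zero, that is, $F'(x)=F'(y)=F'(z)$. So the squares of the measures of the level sets of $F'$ sum to at least $5/8$. Let $V$ be a level set of largest measure $1-u$. Then $1-u\geq5/8$ and $(1-u)^2+u^2\geq5/8$, whence $u\leq1/4$. Finally, almost every point outside $W$ at which $\psi>0$ has $x\notin V$ and $z\notin V$.
\end{proof}

Exchanging $a$ and $b$ if necessary, we assume that $p\leq1/2$.

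\begin{lemma}\label{lem:sparse}
We have $p>1/8$.
\end{lemma}

\begin{proof}
Thicken the rows, and map them affinely onto a partition of $[0,1]$. Let $\mathcal I$ consist of the intervals more than half of which lies in $V$.

We claim that the symmetric difference of $V$ and $\bigcup\mathcal I$ has measure $o(1)$. This measure is $\sum_I\min(|I\cap V|,|I\setminus V|)$, summed over the whole partition. Given $\epsilon>0$, approximate $V$ up to measure $\epsilon$ by a union of $q\geq1$ intervals. The members of the partition shorter than $\epsilon/q$ then contribute at most $3\epsilon$. The other members are bounded in number, and $F$ is constant on any limit of such members. Up to a null set, such a limit is contained in $V$ if $p=0$, and is disjoint from $V$ if $p>0$. This proves the claim. It also shows that, if $p>0$, the largest length in $\mathcal I$ tends to $0$, and hence so does the number $U$ of Proposition \ref{prop:int}.

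The first positions of the rows have density $F'$. By the claim, and again by approximating $V$ with finite unions of intervals, $\mathcal I$ has $m\leq(p+o(1))n$ members. For the same reason, the number of increasing nontrivial good progressions of $w$ with all three terms in rows of $\mathcal I$ is
\[
\Big(\frac14\iint_W\psi+o(1)\Big)n^2 .
\]

Those that lie in a single row can be neglected. If $p>0$, this is because $U\to0$. If $p=0$, then $F(1)\leq u\leq1/4$, so for large $n$ the class $a$ has more than $2n/3$ occurrences. It is therefore a single letter of $w$, and no nontrivial progression lies in a single row.

The remaining progressions lie in cells $I<J<K$. There are at most $m^2/4$ such cells with rows in $\mathcal I$, since the $t$-th of these rows is the middle of at most $\min(t-1,m-t)$ of them. Let $S$ be the corresponding sum in Proposition \ref{prop:int}. Lemmas \ref{lem:thick} and \ref{lem:class} give
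\[
\frac58\leq u^2+\iint_W\psi\leq u^2+4S+\frac{p^2}2+o(1).
\]
We have $u^2\leq u/2$. So Proposition \ref{prop:int} yields $\frac58\leq\frac{28}{45}$ if $p=0$, and $\frac58\leq\frac{11}{18}+\frac1{128}$ if $0<p\leq\frac18$. Both inequalities are false.
\end{proof}

\subsection{The lengths of the runs}

In the remaining range of $p$ we use Lemma \ref{lem:disc}.

\begin{lemma}\label{lem:dense}
We have $p=1/2$ and $u=0$, and all but $o(n)$ letters of $\bar w$ lie in runs of length exactly $2$.
\end{lemma}

\begin{proof}
Give the positions in each row the \emph{ranks} $1,2,\ldots$ from left to right. We may assume that the positions of rank $\alpha$ have a density $\lambda_\alpha$, for every $\alpha$. Almost everywhere,
\[
F'=\lambda_1\geq\lambda_2\geq\cdots\quad\text{and}\quad\sum_\alpha\lambda_\alpha\leq1 .
\]
We may also assume that the ordered pairs of positions whose ranks $\alpha,\alpha'$ satisfy $\alpha>2\lfloor\alpha'/2\rfloor$ have a density $G$.

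This condition on the ranks requires that either $\alpha'=1$, or $\alpha'\geq2$ and $\alpha\geq3$. So, almost everywhere on $V^2$,
\begin{equation}\label{eq:G1}
G(x,y)\leq p+(1-p)\big(1-p-\lambda_2(x)\big).
\end{equation}
If $\alpha\neq\alpha'$, the condition holds for exactly one of the two orders of the pair. If $\alpha=\alpha'$, it holds for both orders or for neither, according as $\alpha$ is odd or even. Pairs with equal ranks greater than $q$ form a proportion at most $1/q$ of all pairs, so we may pass to the limit term by term. Almost everywhere on $V^2$ this gives
\begin{equation}\label{eq:G2}
\begin{split}
G(x,y)+G(y,x)&=1+\sum_{\alpha\geq1}(-1)^{\alpha+1}\lambda_\alpha(x)\lambda_\alpha(y)\\
&\leq1+p^2-\big(\lambda_2(x)\lambda_2(y)-\lambda_3(x)\lambda_3(y)\big).
\end{split}
\end{equation}

Define on $V^2$
\[
H(x,y)=G(x,y)-\frac{1-p}2\big(p-2\lambda_2(x)\big)_+ .
\]
Since $G\geq p$ there, $H$ is nonnegative. We claim that, almost everywhere on $W$,
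\begin{equation}\label{eq:local}
\psi(x,z)\leq\tfrac12H(x,y)+\tfrac12H(z,y).
\end{equation}
To see this, rewrite the bound of Lemma \ref{lem:disc} as
\begin{multline*}
N\leq\Big[\frac{\Gamma(i,j)}2-\frac{\xi'(i-1)}4\Big]+\Big[\frac{\Gamma(k,j)}2-\frac{\xi(k-1)}4\Big]\\
+\Big[\frac{\xi\one_{i\geq2}(k-1)+\xi'\one_{k\geq2}(i-1)}4\Big].
\end{multline*}
The three brackets are sums, over $I\times J$, $K\times J$ and $I\times K$ respectively, of nonnegative weights depending only on the ranks. Indeed, $i-1$ counts the pairs in $I\times J$ with $\alpha\geq2$ and $\alpha'=1$, and these are among the pairs counted by $\Gamma(i,j)$. Likewise, $\one_{i\geq2}(k-1)$ counts the pairs in $I\times K$ with first rank $2$ and second rank at least $2$.

Fix $(x,z)\in W$ in the open unit square, and let $Q$ be the square of side $\delta$ centered there. Sum the last inequality over the cells containing a good progression whose pair of ends lies in $nQ$. The function $F$ has derivative $p>0$ at $x$, $y$ and $z$. Hence all the rows involved have length $o(\delta)n$, where first $n\to\infty$ and then $\delta\to0$. The rectangles $I\times K$ are disjoint, and after scaling by $1/n$ they lie within distance $o(\delta)$ of $Q$. The rectangles $I\times J$ are disjoint too, and after scaling they lie within distance $o(\delta)$ of a parallelogram of area $\delta^2/2$ centered at $(x,y)$. The same holds for $K\times J$ and $(z,y)$. Divide by $\delta^2n^2/2$. The Lebesgue differentiation theorem gives, for almost every $(x,z)\in W$,
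\[
\psi(x,z)\leq\frac{G(x,y)+G(z,y)}2-\frac{(\xi+\xi')p(1-p)}4+\frac{1-p}2\big(\xi\lambda_2(x)+\xi'\lambda_2(z)\big).
\]
The best of the four choices of $\xi,\xi'$ is \eqref{eq:local}.

Extend $H$ by the value $\frac12$ outside $V^2$. By \eqref{eq:G1} and \eqref{eq:G2}, almost everywhere on $[0,1]^2$,
\begin{equation}\label{eq:H}
H(x,y)\leq1-\tfrac32p(1-p),\qquad H(x,y)+H(y,x)\leq1+p^2 .
\end{equation}
If $(x,z)$ is uniform in the unit square, then $(x,y)$ is uniform in the parallelogram $x/2\leq y\leq(1+x)/2$, of area $\frac12$. This parallelogram contains the rhombus $R$ with vertices $(0,0)$, $(\frac13,\frac23)$, $(1,1)$, $(\frac23,\frac13)$, which has area $\frac13$ and is symmetric about the diagonal. Use the second inequality of \eqref{eq:H} on $R$, and the first one elsewhere. We get
\begin{align*}
\iint H(x,y)\,dx\,dz&\leq\frac23\cdot\frac{1+p^2}2+\frac13\Big(1-\frac32p(1-p)\Big)\\
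&=\frac58-\frac{(1-2p)(10p-1)}{24}.
\end{align*}
The points with $x\notin V$ lie outside $W$ and contribute $u/2$ to this integral. So Lemma \ref{lem:class}, inequality \eqref{eq:local} and the symmetry between $x$ and $z$ give
\[
\frac58\leq\frac58-\frac{(1-2p)(10p-1)}{24}-\frac u2+u^2 .
\]
Since $\frac18<p\leq\frac12$ and $u\leq\frac14$, this forces $p=\frac12$ and $u=0$.

Moreover, the second inequality of \eqref{eq:H} must be an equality almost everywhere on $R$. Every vertical line $x=\text{const}\in(0,1)$ meets $R$ in a segment of positive length. By \eqref{eq:G2} and the definition of $H$, we conclude that $\lambda_2\geq\frac14$ and $\lambda_3=\lambda_2$ almost everywhere. So $\bar w$ has at least $n/4-o(n)$ runs of $a$'s of length at least $2$, while it has only $n/2+o(n)$ letters $a$. Thus all but $o(n)$ of these letters lie in runs of length exactly $2$. Since $p=\frac12$, the same argument applies with $a$ and $b$ exchanged.
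\end{proof}

\subsection{From local to global structure}

By Lemma \ref{lem:dense}, the word $\bar w$ looks like a model near almost every position. It remains to show that these local models fit together, and to return from $\bar w$ to $w$.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Write the progressions as $(y-d,y,y+d)$. Apart from $O(n)$ of them, they can be grouped into \emph{blocks} of $16$, in which $y$ and $d$ each range over four consecutive integers. By Lemma \ref{lem:dense}, all but $o(n^2)$ blocks have the following property: around the first, second and third terms, the function $h$ of $\bar w$ has the form $\tau_m+s(\,\cdot-\phi_m)$, with $m=1,2,3$ respectively. In such a block, a progression is good for $\bar w$ if and only if
\[
s(t)+s(c-t)=2s(y-\phi_2)+2\tau_2-\tau_1-\tau_3,
\]
where $t=y-d-\phi_1$ and $c=2y-\phi_1-\phi_3$. For fixed $y$, the four values of the left side are
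\[
0,0,0,0\ \text{ if }c\equiv0,\qquad 0,0,2,-2\ \text{ if }c\equiv2,\qquad 1,1,-1,-1\ \text{ if }c\equiv\pm1\pmod4 .
\]
Suppose that more than $8$ progressions of the block are good for $\bar w$. Then $\phi_1\equiv\phi_3\pmod2$, and the right side vanishes for both values of $y$ with $c\equiv0\pmod 4$. These values differ by $2$, so they are congruent to $\phi_2$ modulo $2$, and $2\tau_2=\tau_1+\tau_3$. Each of the other two values of $y$ then gives exactly one good progression. The block thus has exactly $10$ good progressions, among them all $8$ with $y\equiv\phi_2\pmod2$.

By \eqref{eq:hyp}, a block has on average at least $10-o(1)$ progressions that are good for $w$. Hence all but $o(n^2)$ blocks are of the kind just described, with all $10$ progressions good for $w$. In particular, the parity of the local phase is the same at the two ends of all but $o(n^2)$ progressions. It is also the same at $x$ and $x+1$ for all but $o(n)$ positions $x$. So it takes one value $\phi\in\{0,1\}$ at all but $o(n)$ positions. We conclude that
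\begin{equation}\label{eq:jensen}
P_x(w)+P_z(w)=2P_{(x+z)/2}(w)
\end{equation}
for all but $o(n^2)$ pairs with $x+z\equiv2\phi\pmod4$.

If \eqref{eq:jensen} holds for both $(x,z)$ and $(x+1,z-1)$, then $w_{x+1}=w_z$. Hence, with $o(n)$ exceptions, $w$ has one letter at the indices congruent to $\phi$ or $\phi+1$ modulo $4$, and one letter at the remaining indices. These two letters are different, since each letter of $\bar w$ has frequency $\frac12+o(1)$. So $w$ differs in $o(n)$ letters from a model $v$ whose centers are the positions congruent to $\phi$ modulo $2$.

Put $D_x=P_x(w)-P_x(v)$. Then
\begin{equation}\label{eq:slow}
D_{x+1}=D_x\quad\text{for all but }o(n)\text{ positions }x .
\end{equation}
Let $X$ be the set of positions congruent to $\phi$ modulo $4$. Every progression with both ends in $X$ is good for $v$. So, by \eqref{eq:jensen}, we have $D_x+D_z=2D_{(x+z)/2}$ for all but $o(n^2)$ pairs in $X^2$. Let $t\geq0$ be a multiple of $4$, and apply this to $(x+t,x')$ and $(x,x'+t)$. We find that
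\[
D_{x+t}-D_x=D_{x'+t}-D_{x'}
\]
for all but $o(n^2)$ pairs $x,x'\in X\cap[0,n-t]$, uniformly in $t$.

Fix $\delta>0$. For each such $t\leq(1-\delta)n$, it follows that $D_{x+t}-D_x$ takes a single value $C_t$ for all but $o(n)$ of the $x\in X\cap[0,n-t]$, again uniformly in $t$. By \eqref{eq:slow}, for large $n$ we have $C_{t+4}=C_t$ throughout this range. Since $C_0=0$, all these vectors vanish. Hence $D_x=D_z$ for all but $(\delta^2+o(1))n^2$ pairs in $X^2$. As $\delta$ is arbitrary, $D$ takes one value $C$ at all but $o(n)$ positions of $X$. By \eqref{eq:slow}, it takes this value at all but $o(n)$ positions of $w$. Thus $w$ has $o(n)$ defects.
\end{proof}

\begin{corollary}\label{cor:occ}
The largest number of occurrences of nontrivial abelian squares in a word of length $n$ is $\frac5{32}n^2+O(n)$.
\end{corollary}

\begin{proof}
Models give the lower bound, by \eqref{eq:model}. By Theorem \ref{thm:stab}, a word attaining the maximum therefore has $o(n)$ defects, and Lemma \ref{lem:defect}(2) gives the upper bound.
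\end{proof}

\section{Extremal Words}

We now return to distinct abelian squares. A word with many defects has too few occurrences of abelian squares, while in a word with few defects too many of them coincide. The two losses balance when the number of defects is of order $\sqrt n$.

\begin{theorem}\label{thm:main}
We have $M(n)=\frac5{32}n^2-\Theta(n^{3/2})$. The same estimate holds for the maximum over any fixed alphabet with at least two letters.
\end{theorem}

\begin{proof}
The lower bound, with a binary word, is Proposition \ref{prop:lower}. For the upper bound, let $|w|=n$ and $\AS(w)=M(n)$. By Proposition \ref{prop:lower}, inequality \eqref{eq:triv} and Theorem \ref{thm:stab}, the word $w$ has $\kappa=o(n)$ defects. So Lemma \ref{lem:defect} gives
\begin{equation}\label{eq:ext}
\Occ(w)\leq\frac5{32}n^2-\frac{(\kappa+1)n}9+O(n).
\end{equation}
The positions that are not defects form at most $\kappa+1$ intervals, of total size $n+1-\kappa$. On each of them $w$ agrees with the model. By \eqref{eq:model} and the Cauchy-Schwarz inequality, at least $n^2/(9(\kappa+1))-O(n)$ occurrences of abelian squares lie inside one of these intervals. They represent at most $2n$ distinct words, because $(aabb)^\omega$ has at most four factors of each length. Therefore
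\[
M(n)\leq\frac5{32}n^2-\frac{(\kappa+1)n}9-\frac{n^2}{9(\kappa+1)}+O(n)\leq\frac5{32}n^2-\frac29n^{3/2}+O(n).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:binary}
There is an integer $n_0$ such that, for every $n\geq n_0$, every word of length $n$ with $M(n)$ distinct abelian squares is binary. In particular, the conjecture of Fici and Mignosi holds for all $n\geq n_0$.
\end{theorem}

\begin{proof}
Let $w$ be such a word. As in the previous proof, it has $\kappa=o(n)$ defects relative to a model $v$ and a vector $C$. Comparing \eqref{eq:ext} with Proposition \ref{prop:lower}, we get
\[
\kappa=O(\sqrt n)\qquad\text{and}\qquad\Occ(w)-\AS(w)=O(n^{3/2}).
\]
Let $\ell$ be the largest length of a factor that occurs twice in $w$. By Lemma \ref{lem:defect}(2), the second occurrence of this factor contains at least $\frac5{32}\ell^2-O((\kappa+1)\ell)$ occurrences of abelian squares. None of them is the leftmost occurrence of its word, so their number is at most $\Occ(w)-\AS(w)$. Hence $\ell=O(n^{3/4})$.

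Let $x_0$ and $x_1$ be the first and last positions that are not defects, and put $w^\circ=w_{x_0+1}\cdots w_{x_1}$. The Parikh vector of $w^\circ$ is that of a factor of $v$, so $w^\circ$ is binary. It is enough to show that $w=w^\circ$ when $n$ is large.

Call the positions outside $[x_0,x_1]$ \emph{outer}, and suppose that their number $m\leq\kappa$ is positive. An occurrence that is not inside $w^\circ$ has an outer end, and outer positions are defects. By Lemma \ref{lem:defect}(1),
\[
\AS(w)\leq\AS(w^\circ)+m\big(n/8+o(n)\big).
\]
Now consider the word
\[
w'=v_1\cdots v_{x_0}\;w^\circ\;v_{x_1+1}\cdots v_n .
\]
Relative to $v$ and the zero vector it has $\kappa-m$ defects, and none of them is outer. A factor of $w'$ longer than $\ell+m$ occurs only once in $w'$. Otherwise, deleting its first $x_0$ and last $n-x_1$ letters would leave a factor longer than $\ell$ that occurs twice in $w^\circ$.

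By Lemma \ref{lem:defect}(1), each outer position is an end of at least $n/4-O(1)$ increasing good progressions of $v$. Discard those that contain a defect of $w'$, those whose other end is outer, and those whose ends are at distance at most $\ell+m$. This removes $o(n)$ of them for each outer position. The remaining progressions are good for $w'$, and they give pairwise distinct abelian squares that do not occur in $w^\circ$. Thus
\[
\AS(w')\geq\AS(w^\circ)+m\big(n/4-o(n)\big).
\]
For large $n$ this exceeds $\AS(w)=M(n)$, a contradiction.
\end{proof}

We end with the infinite words studied in \cite{FM15,FMS17}. Define the \emph{richness constant} of an infinite word $w$ by
\[
\rho(w)=\liminf_{n\to\infty}\ \frac1{n^2}\min\{\AS(v):v\in\Fact(w),\ |v|=n\}.
\]
It is the asymptotically best constant in the definition of uniform abelian-square-richness.

We use the following theorem of Beck \cite{Be84}. For every $\epsilon\in(0,1)$ there are an integer $\ell_0$ and an infinite binary word in which any two occurrences of the same factor of length $\ell>\ell_0$ are at distance greater than $(2-\epsilon)^\ell$.

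\begin{theorem}\label{thm:infinite}
Every infinite word $w$ satisfies $\rho(w)<5/32$, and the supremum of $\rho(w)$ over infinite binary words is $5/32$.
\end{theorem}

\begin{proof}
Suppose that $\rho(w)\geq5/32$. By \eqref{eq:triv} and Theorem \ref{thm:stab}, the prefix of $w$ of length $n$ has $o(n)$ defects. So $w$ contains arbitrarily long models. A model of length $n$ has at most $2n$ distinct abelian squares, and hence $\rho(w)=0$, a contradiction.

For the second statement, fix $q\geq1$. Let $w$ be the image of Beck's word, for $\epsilon=1/2$, under the morphism
\[
0\mapsto(aabb)^q\,abab\,aabb,\qquad1\mapsto(aabb)^q\,abab\,abab .
\]
The factor $aabbabab$ occurs in $w$ exactly once for each image of a letter, always at the same offset. Two occurrences of a long factor of $w$ are therefore congruent modulo $4q+8$, and they yield two occurrences of a factor of Beck's word. It follows that, inside a factor $v$ of $w$ of length $n$, a factor that occurs twice has length $O_q(\log n)$. Hence $\AS(v)\geq\Occ(v)-O_q(n\log n)$. Since $v$ has at most $n/(2q)+4$ defects, Lemma \ref{lem:defect} gives $\rho(w)\geq\frac5{32}-\frac1{2q}$.
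\end{proof}

\section{Conclusions}

We have found the leading term of the maximum number of distinct abelian squares in a word, and the order of magnitude of the second term. We have also shown that long extremal words are binary, and that they arise from $(aabb)^\omega$ by changing $O(\sqrt n)$ letters.

The conjecture of Fici and Mignosi remains open for the finitely many lengths below $n_0$. We expect that a quantitative version of our argument would give a threshold far beyond the reach of exhaustive search, so these lengths probably require a different idea.

The constant in the second term depends on the best way of spacing the defects. The gaps between them should be short, so that few factors avoid them, and yet different enough to identify the factors that contain them. We expect this trade-off to have a limiting optimum.

\begin{conjecture}
The ratio $\big(\frac5{32}n^2-M(n)\big)/n^{3/2}$ converges as $n\to\infty$.
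\end{conjecture}

\end{document}
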